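\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Win}{W_{\mathrm{in}}}
\newcommand{\Wout}{W_{\mathrm{out}}}
\newcommand{\con}{\leftrightarrow}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the critical behaviour of the mean Betti numbers and mean Euler characteristic of the Ising model with arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean Betti numbers and mean Euler characteristic of the monochromatic domains of the Ising model on $\Z^2$, with spins in $\{-Q,-Q+2,\ldots,Q\}$, are studied rigorously. For every $Q$ and every color $a>0$, the excess of holes in color $a$ over holes in color $-a$ is comparable to the spontaneous magnetization, while the global Euler characteristic never vanishes. For $Q=1$ we determine the singularities. All Betti numbers are analytic away from $\beta_c$. The colored ones split with exponent $1/8$. The two global ones have derivatives $B_k\log(1/|\beta-\beta_c|)+O(1)$ with $B_k>0$, so that the number of domains increases as the system is cooled through the critical point.
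\end{abstract}

\section{Introduction}

A phase of a lattice system can be described by the shape of its typical configurations as well as by its thermodynamic functions. In two dimensions the simplest descriptors are the number of domains, the number of holes in them, and the difference of these two Betti numbers, the Euler characteristic. Their use in percolation goes back to Sykes and Essam \cite{SE}, and they now serve to detect phase transitions in simulated data, see e.g.\ \cite{CLS}. One would therefore like to know whether they are singular at the critical point, whether they are singular anywhere else, and what the singularity is.

Blanchard, Dobrovolny, Gandolfo and Ruiz \cite{BDGR} examined this by Monte Carlo simulation for Griffiths' Ising model with $Q+1$ spin values, or colors. For $Q=1,2,5$ they observed a sharp transition of these invariants at $\beta_c$, and they conjectured that the mean Euler characteristic is positive for $\beta<\beta_c$ and zero for $\beta>\beta_c$. Recently Chan \emph{et al.}\ \cite{Chan} disproved the second half of the conjecture for $Q=1$, by identifying the Euler characteristic with the number of checkerboard plaquettes. They also related the difference of the two colored Euler characteristics to the magnetization and to local patterns, and found numerically that it behaves as an order parameter.

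The Euler characteristic is a sum of local terms. The Betti numbers are not: they count contours of all sizes, and the classical exact solution does not give them even for $Q=1$. Probabilities of fixed spin patterns at $\beta_c$ are computed in \cite{GHP}, and analyticity away from $\beta_c$ is known for local observables and for several connectivity functions of the random cluster model \cite{Ott,DG}. To our knowledge, the critical behaviour of the Betti numbers of spin domains has only been studied numerically.

The purpose of this paper is to prove that the transition seen in \cite{BDGR} takes place, and to describe it. For every $Q$ we show that the colored first Betti numbers provide an order parameter equivalent to the magnetization, and that the conjecture fails. For $Q=1$ we show that $\beta_c$ is the only singular point, and we find the leading singularity of each invariant of \cite{BDGR}. The outcome corrects the description given there, in which the number of domains decreases with $\beta$ on both sides of $\beta_c$ and the number of holes peaks at $\beta_c$. It is in line with a backbending of the mean cluster size seen in the simulations of \cite{SB}. The main step is a bound on the temperature derivative of the logarithm of a contour probability, linear in the length of the contour.

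Section 2 contains the definitions, a contour expansion of the Betti numbers, and the known results that we use. The theorems are stated and proved in Section 3. Section 4 discusses what remains open.

\section{Definitions}

Each site $y\in\Z^2$ carries a spin $\sigma_y\in S_Q=\{-Q,-Q+2,\ldots,Q\}$, $Q\ge1$, and the Hamiltonian is $-\sum_{\langle y,z\rangle}\sigma_y\sigma_z$, the sum running over nearest neighbours \cite{Gr}. Let $\langle\cdot\rangle_\Lambda$ be the Gibbs expectation in a box $\Lambda$ at inverse temperature $\beta>0$ with boundary condition $+Q$. Its infinite volume limit, which is the phase selected in the simulations of \cite{BDGR}, is denoted by $\langle\cdot\rangle$ or $\mu$. We put $\Lambda_R=[-R,R]^2$ and
\[
m=\langle\sigma_0\rangle,\qquad \beta_c=\inf\{\beta:m>0\},\qquad t=\beta-\beta_c,\qquad L=\log(1/|t|).
\]
The letters $c,C$ denote positive constants that may change from line to line.

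The complex of color $a\in S_Q$ in $\Lambda$ consists of the sites, bonds and plaquettes of $\Lambda$ on which $\sigma$ is identically $a$. Let $\boldsymbol\pi^{0,a}_\Lambda$ be its number of components and $\boldsymbol\pi^{1,a}_\Lambda$ its number of holes. The colored and global invariants per site are
\[
\pi^{k,a}=\lim_{R\to\infty}\frac{\langle\boldsymbol\pi^{k,a}_{\Lambda_R}\rangle}{|\Lambda_R|},\qquad
\chi^a=\pi^{0,a}-\pi^{1,a},\qquad
\pi^k=\sum_a\pi^{k,a},\qquad \chi=\pi^0-\pi^1 .
\]

We next express them through contours. Fix a color $a$ and mark the midpoint of every bond with exactly one endpoint of color $a$. In a plaquette with two marks, join them by a segment. In a plaquette with four marks, draw the two segments that cut off the corners of color $a$. If finitely many sites have color $a$, the segments form disjoint simple polygons, which bound a region that deformation retracts onto the complex. Such a polygon is a \emph{contour of type $0$} if the region borders it from the inside, and \emph{of type $1$} otherwise; the type is part of the data of a contour. Contours of type $0$ count components and contours of type $1$ count holes.

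A contour $\gamma$ with $n=n(\gamma)$ segments crosses $n$ bonds, namely those joining the set $V$ of enclosed sites to its complement. The presence of a segment, with color $a$ on a given side, is a condition on the corners of its plaquette. It involves three corners if the segment cuts off a corner of color $a$ (that corner and its two neighbours), and all four otherwise. Let $W=W(\gamma)$ be the set of all corners involved. Consecutive segments share a bond, so $W$ is connected, and $|W|\le4n$. For the same reason the sites of $W$ required to have color $a$ form a connected set, of at least $n/4$ sites. They lie on one side of $\gamma$, and the other sites of $W$ lie on the other side. With $\Win=W\cap V$ and $\Wout=W\setminus V$, the event that $\gamma$ occurs for the color $a$ is thus
\[
E_a(\gamma)=\begin{cases}
\{\sigma_y=a\text{ on }\Win,\ \sigma_y\ne a\text{ on }\Wout\}&\text{(type 0)},\\
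\{\sigma_y\ne a\text{ on }\Win,\ \sigma_y=a\text{ on }\Wout\}&\text{(type 1)}.
\end{cases}
\]
Let $\mathcal C_k$ contain one contour of type $k$ from each translation class, chosen with $0\in W$. Only $O(R)$ contours of the complex in $\Lambda_R$ visit a plaquette not contained in $\Lambda_R$. Counting the others by translation invariance, we see that the limits above exist and that
\begin{equation}\label{expansion}
\pi^{k,a}=\sum_{\gamma\in\mathcal C_k}\mu(E_a(\gamma)).
\end{equation}

We use freely the Griffiths, FKG and GHS inequalities \cite{FV}. For $Q=1$ we also use the Edwards--Sokal coupling with the wired random cluster measure $\phi_p$, $p=1-e^{-2\beta}$, together with its Markov, monotonicity and duality properties \cite{Gri}. For every $Q$ one has $0<\beta_c<\infty$ and, by \cite{ABF} and \cite{Gr},
\begin{equation}\label{ABF}
m\ge c\,t^{1/2}\quad\text{for small }t>0 .
\end{equation}
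The remaining inputs concern $Q=1$.

\begin{itemize}
\item[(K1)] \emph{Exact solution} \cite{MW}. One has $e^{-2\beta_c}=\sqrt2-1$, and $m=(1-\sinh^{-4}2\beta)^{1/8}$ for $t\ge0$. In particular the Gibbs state is unique at $\beta_c$ and local expectations are continuous there. The nearest neighbour correlation $u$ satisfies $u(\beta_c)=1/\sqrt2$ and $u'\sim4L/\pi$ as $t\to0$. The diagonal correlation $v$ satisfies $v(\beta_c)=2/\pi$ and $v'\sim4\sqrt2L/\pi$ as $t\downarrow0$. The truncated two-point function decays exponentially, locally uniformly in $\beta\ne\beta_c$. For $t<0$ its decay rate along an axis is $-\log\tanh\beta-2\beta\ge2|t|$, so that $\langle\sigma_0\sigma_y\rangle\le e^{-2|t|\,\|y\|_\infty}$ by supermultiplicativity and \cite{MMS}.

\item[(K2)] \emph{Simon--Lieb inequality}, in the form of \cite{DT}. In a finite zero-field ferromagnet with couplings $J$, if $y\in U$ and $z\notin U$, then $\langle\sigma_y\sigma_z\rangle\le\beta\sum_{i\in U,j\notin U}J_{ij}\langle\sigma_y\sigma_i\rangle^{\rm free}_U$. Contracting the boundary of a box to one vertex and using (K1) gives
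\begin{equation}\label{decay}
\langle\sigma_0\rangle_{\Lambda_R}\le CR\,e^{-2|t|R}\qquad(t<0,\ R\ge1).
\end{equation}

\item[(K3)] \emph{Ising percolation.} For $t<0$ the critical field for percolation of plus spins is strictly positive \cite{Hi}, and below that field the number of sites in the plus cluster of the origin has an exponential tail \cite{vdB}. This applies at zero field, to both colors.

\item[(K4)] \emph{Crossings and mixing at $p_c$} \cite{DHN}, see also \cite{DM}. Uniformly in the boundary condition and in large $R$, a rectangle of fixed shape and size $R$ has an open crossing with probability at least $c$. The same holds for open circuits and for dual-open circuits in $\Lambda_{2R}\setminus\Lambda_R$. Changing the boundary condition on $\Lambda_{2R}$ changes the probability of an event in $\Lambda_R$ by at most a factor $C$.
\end{itemize}

\section{Results}

We begin with the global Euler characteristic. Let $P_j$ be the probability that exactly $j$ sides of a given plaquette join different colors. The case $Q=1$ of the following elementary statement is due to \cite{Chan}.

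\begin{theorem}\label{T1}
For every $Q$ and every $\beta$,
\[
\chi=\tfrac12P_3+P_4\ge(Q+1)^{-4}e^{-24Q^2\beta}>0 .
\]
\end{theorem}

Thus, for every $Q$, the conjecture of \cite{BDGR} is true for $\beta<\beta_c$ and false for $\beta>\beta_c$. The next two theorems, which are our main results, say what does happen at $\beta_c$.

\begin{theorem}\label{T2}
Let $Q=1$ and $k\in\{0,1\}$.
\begin{itemize}
\item[(a)] The functions $\pi^{k,\pm1}$ are real analytic on $(0,\beta_c)$ and on $(\beta_c,\infty)$, and continuous at $\beta_c$.
\item[(b)] There are constants $0<B_0<B_1$ such that, as $t\to0$ from either side,
\[
\frac{d\pi^k}{d\beta}=B_k\log\frac1{|t|}+O(1),\qquad
B_1-B_0=\frac2\pi\Big(1-\sqrt2+\frac{\sqrt2}{\pi}\Big).
\]
In particular, $\pi^0$ and $\pi^1$ are strictly increasing in a neighbourhood of $\beta_c$, and $\chi$ is strictly decreasing there.
\item[(c)] There are constants $A_0,A_1>0$ such that, as $t\downarrow0$,
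\[
\pi^{0,\pm1}(\beta)-\tfrac12\pi^0(\beta_c)\sim\mp A_0\,t^{1/8},\qquad
\pi^{1,\pm1}(\beta)-\tfrac12\pi^1(\beta_c)\sim\pm A_1\,t^{1/8}.
\]
Hence $\chi^{\pm1}(\beta)-\frac12\chi(\beta_c)\sim\mp(A_0+A_1)t^{1/8}$. For $t\le0$ one has $\pi^{k,\pm1}=\frac12\pi^k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $Q\ge1$ and let $a>0$ be a color. Then
\[
c\,m\le\pi^{1,a}-\pi^{1,-a}\le8m,\qquad |\pi^{0,a}-\pi^{0,-a}|\le8m,
\]
where $c>0$ depends on $Q$ and is uniform for $\beta$ in compact subsets of $(0,\infty)$. If $Q\le2$, then also $\pi^{0,-Q}-\pi^{0,Q}\ge c\,m$, and hence $c\,m\le\chi^{-Q}-\chi^Q\le16m$.
\end{theorem}

By (\ref{ABF}), the difference $\pi^{1,a}-\pi^{1,-a}$ is therefore zero for $\beta<\beta_c$, positive for all $\beta>\beta_c$, and at least $c\,t^{1/2}$ for small $t>0$. It is singular at the critical point for every spin.

We prove the theorems in order. In Sections \ref{s:weight}--\ref{s:colored} we take $Q=1$.

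\subsection{The global Euler characteristic}

\begin{proof}[Proof of Theorem \ref{T1}]
By the Euler--Poincar\'e formula, $\chi$ is the density of sites, minus that of monochromatic bonds, plus that of monochromatic plaquettes. Each bond belongs to two plaquettes. A plaquette with $j$ bichromatic sides therefore contributes $1-(4-j)/2+\one_{j=0}$. The value $j=1$ is impossible, and $j=0,2,3,4$ give $0,0,\frac12,1$. Twelve bonds touch a plaquette, each with energy in $[-Q^2,Q^2]$. So a given checkerboard pattern has probability at least $(Q+1)^{-4}e^{-24Q^2\beta}$, whatever the other spins are.
\end{proof}

The argument applies to any translation invariant Gibbs state.

\subsection{The probability of a contour}\label{s:weight}

Put $x=e^{-2\beta}$ and $x_c=\sqrt2-1$. For a connected set $W\ni0$ of $N\ge2$ sites, let $\one_W$ be the indicator that $\sigma$ is constant on $W$, and let
\[
g_W=\langle\one_W\rangle,\qquad h_W=\langle\sigma_0\one_W\rangle,\qquad D_W=\frac{d}{d\beta}\log g_W .
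\]
Flipping the spins inside $\gamma$ maps $E_a(\gamma)$ onto the event that all of $W(\gamma)$ has the color of $\Wout$, and lowers the energy by $2n$. Hence
\begin{equation}\label{peierls}
\mu(E_a(\gamma))=\tfrac12x^n(g_W\pm h_W),\qquad
w(\gamma):=\mu(E_{+1}(\gamma))+\mu(E_{-1}(\gamma))=x^ng_W,
\end{equation}
the sign being the color of $\Wout$. By Griffiths' inequality $g_W$ increases with $\beta$, and this is the origin of the sign of $B_k$. The difficulty is to control all contours at once.

\begin{lemma}\label{L1}
The following bounds hold with constants independent of $W$.
\begin{itemize}
\item[(i)] On each compact subset of $(0,\infty)\setminus\{\beta_c\}$, $0\le D_W\le CN$.
\item[(ii)] For small $t\ne0$, $0\le D_W\le CNL^4$.
\item[(iii)] There are numbers $d_W$, with $\frac4\pi(2-\sqrt2)\le d_W\le CN$, such that
$|D_W-d_WL|\le CN\log N$ for small $t\neq0$ and $N\le4|t|^{-1/2}$.
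\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a determinant.} In a box $\Lambda$ with plus boundary condition, the dual edges separating unequal spins form an even subgraph of a dual box, with weight $x$ per edge. Let $Z(\mathbf x)$ be the generating polynomial of these subgraphs with edge weights $x_e$. The Kac--Ward formula \cite{KW,KLM} states that
\[
Z(\mathbf x)^2=\det(I-\mathbf xT_\Lambda).
\]
The matrices are indexed by oriented edges, and $\mathbf x$ is diagonal. The entry $T_\Lambda(e,f)$ is $e^{i\alpha/2}$ if $f$ follows $e$ with a turn $\alpha\in\{0,\pm\pi/2\}$, and zero otherwise.

Let $S$ be the set of edges dual to the bonds inside $W$, so that $|S|\le2N$. Let $G_\Lambda=(I-xT_\Lambda)^{-1}$, and let $G_{\Lambda,S}$ be its restriction to the $2|S|$ orientations of these edges. For $e\in S$ replace the weight $x$ by $(1-y_e)x$. Since $xT_\Lambda G_\Lambda=G_\Lambda-I$, this multiplies $Z$ by a polynomial $F(\mathbf y)$ with
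\[
F(\mathbf y)^2=\det\big(I+\mathbf y(G_{\Lambda,S}-I)\big),\qquad F(0)=1 .
\]
The polynomial $F$ has degree at most one in each $y_e$. Its coefficients are Taylor coefficients of the square root of the determinant, so they are polynomials in the entries of $G_{\Lambda,S}$. Taking all $y_e=1$, we obtain a polynomial $\Phi_S$, independent of $\Lambda$, with
\begin{equation}\label{det}
\langle\one_W\rangle_\Lambda=\Phi_S(G_{\Lambda,S}),\qquad \langle\one_W\rangle_\Lambda^2=\det G_{\Lambda,S}.
\end{equation}

On the whole lattice, index an oriented edge by its starting point $z$ and its direction $d$. The operator $T$ has Fourier symbol $\widehat T(\theta)=\mathrm{diag}(e^{i\theta\cdot d})\,T_0$, $\theta\in[-\pi,\pi]^2$. Here $T_0$ is the Hermitian circulant matrix with first row $(1,e^{i\pi/4},0,e^{-i\pi/4})$, whose eigenvalues are $1\pm\sqrt2$, each twice. Thus $\|T\|=1/x_c$, as observed in \cite{KLM}, and one has the classical identity
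\begin{equation}\label{symbol}
\det(I-x\widehat T(\theta))=(1-2x-x^2)^2+2x(1-x^2)(2-\cos\theta_1-\cos\theta_2).
\end{equation}
For $t\ne0$ it follows that $G=(I-xT)^{-1}$ has an exponentially decaying kernel, so $I-xT$ is invertible on $\ell^\infty$ too.

By \cite[Section 1]{Lis}, an entry of $G_\Lambda-I$ is bounded in modulus by $Z^{-1}$ times the total weight of the subgraphs with a prescribed set of at most two odd vertices. By the high temperature expansion this ratio is an Ising correlation, hence at most $1$. Every subsequential limit of $G_\Lambda$ is therefore a right inverse of $I-xT$ with bounded entries, and equals $G$. So (\ref{det}) passes to the limit, and
\begin{equation}\label{trace}
g_W=\Phi_S(G_S),\qquad g_W^2=\det G_S,\qquad D_W=\tfrac12\Tr(G_S^{-1}G_S'),
\end{equation}
where the prime denotes $d/d\beta$.

\emph{Step 2: the derivative $G_S'$.} Let $t$ be small and put $\rho=|t|+|\theta|$. The determinant (\ref{symbol}) is at least $c\rho^2$ and equals $2x_c^2(16t^2+|\theta|^2)+O(\rho^3)$. Its $t$-derivative is $O(|t|+\rho^2)$. The adjugate of $I-x\widehat T(\theta)$ is analytic and vanishes at $t=0$, $\theta=0$, where the matrix has rank $2$. By Cramer's rule, for a constant matrix $K$,
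\begin{equation}\label{hatG}
\widehat G=O(\rho^{-1}),\qquad
\widehat G'=\frac{K}{16t^2+|\theta|^2}+O\big(\rho^{-1}+|t|\rho^{-3}\big).
\end{equation}
The last error term has a bounded integral in $\theta$, whereas $\int(16t^2+|\theta|^2)^{-1}d\theta=2\pi L+O(1)$.

We have $G_S=(2\pi)^{-2}\int U_\theta\widehat G(\theta)U_\theta^*\,d\theta$, where $U_\theta$ is the $2|S|\times4$ matrix with entries $U_\theta((z,d),d')=e^{i\theta\cdot z}\delta_{dd'}$. Since $W$ has diameter at most $N$, the Hilbert--Schmidt norms obey
\[
\|U_\theta\|_2\le2\sqrt N,\qquad \|U_\theta-U_0\|_2\le C\sqrt N\min(1,N|\theta|).
\]
Put $K_S=U_0KU_0^*/2\pi$. As $\int\min(1,N|\theta|)|\theta|^{-2}d\theta\le C\log N$, we obtain, in trace norm,
\begin{equation}\label{tracenorm}
\|G_S'\|_1\le CNL,\qquad \|K_S\|_1\le CN,\qquad \|G_S'-LK_S\|_1\le CN\log N .
\end{equation}
By (\ref{hatG}) and dominated convergence, $G_S$ has a two-sided limit $G_S^c$ at $t=0$. Integration gives
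\begin{equation}\label{close}
\|G_S-G_S^c\|\le CN|t|L .
\end{equation}
On compact sets away from $\beta_c$ the symbol $\widehat G'$ is bounded, and so $\|G_S'\|_1\le CN$.

\emph{Step 3: the inverse $G_S^{-1}$.} For $t>0$ the operator $xT$ is a contraction, so
\[
G+G^*-I=G^*(I-x^2T^*T)G\ge0 .
\]
The inequality $G+G^*\ge I$ is inherited by $G_S$, and then by $G_S^c$. Hence $\|G_S^{-1}\|\le2$ for $t>0$ and $\|(G_S^c)^{-1}\|\le2$, whatever $S$ is. By (\ref{close}), there is $c_0>0$ such that $\|G_S^{-1}\|\le4$ for small $t<0$ with $N|t|L\le c_0$. With (\ref{trace}) and Step 2 this gives the upper bound in (i) for $t>0$ and, for small $t$,
\begin{equation}\label{good}
|D_W|\le CNL\qquad\text{if }t>0\text{ or }N|t|L\le c_0 .
\end{equation}
Define $d_W=\frac12\Tr((G_S^c)^{-1}K_S)$, so that $|d_W|\le CN$. For $N\le4|t|^{-1/2}$ and small $t$, (\ref{tracenorm}) and (\ref{close}) give
\[
|D_W-d_WL|\le CN\log N+CN^2|t|L^2\le C'N\log N .
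\]

\emph{Step 4: positivity.} For a bond $b$ let $\sigma_b$ be the product of its two spins. For $t\ne0$,
\begin{equation}\label{fluct}
D_W=\sum_b\delta_b,\qquad \delta_b=\langle\sigma_b\mid\one_W=1\rangle-u .
\end{equation}
Indeed, the corresponding identity holds in finite volume. By FKG, the covariance of $\one_W$ and $\sigma_b$ is at most $C\sum_{y\in W,z\in b}\langle\sigma_y;\sigma_z\rangle_\Lambda$ in modulus. By GHS this is at most its infinite volume value. So (K1) allows us to pass to the limit.

Conditioning on $\one_W=1$ amounts to making the couplings inside $W$ infinite. By Griffiths' inequality, $\delta_b$ is nonnegative and increases with $W$, and $\delta_b+u$ increases with $\beta$. Comparing $W$ with a single bond gives $D_W\ge u'/(1+u)\ge0$. Dividing by $L$ and letting $t\to0$ yields the lower bound on $d_W$. This completes (iii).

\emph{Step 5: large sets for $t<0$.} Let $b$ be at sup-distance $r\ge3$ from $W$, and consider the box of radius $r-1$ around an endpoint of $b$. In this box the conditioned and unconditioned measures are both mixtures of Gibbs distributions. Couple each of these monotonically between the minus and plus distributions. Then (\ref{decay}) gives
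\[
\delta_b\le C\langle\sigma_0\rangle_{\Lambda_{r-2}}\le Cr\,e^{-2|t|r}.
\]
At most $CN(r+1)$ bonds are at distance $r$ from $W$, and (i) follows for $t<0$.

For (ii) we may assume $t<0$ and $N|t|L>c_0$, by (\ref{good}). The bonds at distance more than $\ell=2L/|t|$ from $W$ contribute at most $CN$ to (\ref{fluct}). Since $W$ is connected, there are at most $C(N\ell+\ell^2)$ other bonds. For these we compare with $\bar\beta=\beta_c+|t|$:
\[
\delta_b(\beta)\le\delta_b(\bar\beta)+u(\bar\beta)-u(\beta)\le\delta_b(\bar\beta)+C|t|L .
\]
Summing, and using (\ref{good}) at $\bar\beta$, we get
\[
D_W(\beta)\le D_W(\bar\beta)+C(N\ell+\ell^2)|t|L+CN\le C\big(NL^2+L^3/|t|\big)\le C'NL^4 .\qedhere
\]
\end{proof}

\subsection{Long contours}

Let
\[
\varepsilon_\beta(M)=\sum_{\gamma\in\mathcal C_0\cup\mathcal C_1,\ n(\gamma)>M}n(\gamma)\,w(\gamma).
\]
By translation invariance this is a sum of four terms, one for each color and each of the two bonds $b$ from the origin in the positive directions. Each term is the probability that $b$ is crossed by a contour of that color longer than $M$. In particular $\varepsilon_\beta(0)\le4$.

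\begin{lemma}\label{L2}
(i) For each $\beta\ne\beta_c$ there are $c,C$ with $\varepsilon_\beta(M)\le Ce^{-cM}$.

(ii) There are $\kappa,C>0$ such that $\varepsilon_\beta(M)\le CM^{-\kappa}$ whenever $M\ge1$ and $|t|\le1/M$.
\end{lemma}

\begin{proof}
(i) If a contour longer than $M$ crosses $b$, an endpoint of $b$ lies in a monochromatic cluster of at least $M/4$ sites. For $t<0$ we conclude by (K3).

For $t>0$ use the Edwards--Sokal coupling, in which contours cross only closed bonds. Call $z\in R\Z^2$ bad if no open circuit in $z+\Lambda_{2R}$ surrounds $z+\Lambda_R$. A dual-open path then crosses this annulus. By duality and (\ref{decay}) at the dual temperature, this has probability at most $CR^2e^{-cR}$, whatever the bonds outside $z+\Lambda_{3R}$ are. A contour of length $n\ge CR^2$ meets $z+\Lambda_R$ for at least $cn/R^2$ points $z$. These points form a connected subset of $R\Z^2$, and all of them are bad. There are at most $C^j$ connected sets of $j$ points through a given point, and each contains $cj$ points with disjoint boxes $z+\Lambda_{3R}$. For $R$ large and fixed, summing over $j\ge cM/R^2$ proves the claim.

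(ii) We may take $M$ large. A contour through $b$ longer than $M$ leaves $\Lambda_R$, where $R=\lfloor c\sqrt M\rfloor$. Then no circuit of minus spins in $\Lambda_R$ surrounds $\Lambda_1$. This last event is increasing, so its probability is at most that in $\Lambda_R$ with plus boundary condition. Replacing $\beta$ by $\beta_c$ in this box costs a factor $e^{C|t|R^2}\le C'$.

At $\beta_c$ consider the annuli $\Lambda_{4r}\setminus\Lambda_r\subset\Lambda_R$ with $r$ a large power of $8$. By (K4), each contains an open circuit surrounded by a dual-open circuit with probability at least $c$, conditionally on the others. The open circuits so obtained lie in distinct clusters that do not touch the boundary, and they receive independent uniform signs. The probability that none is minus is at most $C(1-c/2)^{c\log R}$.
\end{proof}

\subsection{The global Betti numbers}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
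Continuity at $\beta_c$ follows from (\ref{expansion}), the continuity of each term and Lemma \ref{L2}(ii). For analyticity we continue the series term by term, as is done in percolation \cite{GP}.

Fix $\beta_0\ne\beta_c$. The operator $G$ is holomorphic and bounded in a complex disc around $\beta_0$. By (\ref{trace}), every $g_W$ extends holomorphically to this disc, and the identity $g_W^2=\det G_S$ persists. Hence $|g_W|\le C^N$ there.

If $\beta_0<\beta_c$, then $h_W=0$. If $\beta_0>\beta_c$, note that inserting $\sigma_0$ amounts to reversing the sign of $x_e$ on the edges crossed by a half-line from the origin. Let $\Sigma$ be the diagonal matrix of these signs, and put $\widetilde G=(I-x\Sigma T)^{-1}$. The derivation of (\ref{det}), applied to the signed weights, gives
\[
h_W=m\,\Phi_S(\widetilde G_S),\qquad h_W^2=m^2\det\widetilde G_S .
\]
Here the infinite volume limit is justified by the Neumann series, since $\|x\Sigma T\|<1$. So $h_W$ also extends, with $|h_W|\le C^N$, to a disc independent of $W$.

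Let $f_n$ be the sum of the terms of (\ref{expansion}) with $n(\gamma)=n$. There are at most $C^n$ of them, so $f_n$ is holomorphic in the disc with $|f_n|\le C^n$. By Lemma \ref{L1}(i), $|d\log w/d\beta|\le Cn$ for real $\beta$ near $\beta_0$. After shrinking the disc, Lemma \ref{L2}(i) at $\beta_0$ therefore gives $|f_n|\le Ce^{-cn}$ on its real diameter. Thus, for large $n$, the subharmonic function $n^{-1}\log|f_n|$ is at most $C$ in each half-disc and at most $-c$ on the diameter. Seen from points near $\beta_0$, the diameter has harmonic measure close to $1$. Hence $|f_n|\le e^{-cn/2}$ in a complex neighbourhood of $\beta_0$ independent of $n$, and $\sum f_n$ converges uniformly there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
By the convergence just proved, for $t\ne0$,
\[
\frac{d\pi^k}{d\beta}=\sum_{\gamma\in\mathcal C_k}w(\gamma)\big(D_{W}-2n\big)=\sum_{\gamma\in\mathcal C_k}w(\gamma)D_W+O(1).
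\]
Take $M=|t|^{-1/2}$. By Lemmas \ref{L1}(ii) and \ref{L2}(ii), the contours longer than $M$ contribute at most $CL^4|t|^{\kappa/2}$, which tends to zero.

Let $w_c$ be the value of $w$ at $\beta_c$. If $n\le M$, Lemma \ref{L1}(iii) applies at every temperature between $\beta_c$ and $\beta$. Integrating it gives $|\log(w/w_c)|\le Cn|t|L\le C|t|^{1/2}L$. These contours therefore contribute
\[
\big(1+O(|t|^{1/2}L)\big)\sum_{\gamma\in\mathcal C_k,\ n\le M}w_c(\gamma)\big(d_WL+O(n\log n)\big).
\]
By Lemma \ref{L2}(ii), $\sum w_c\,n\log n<\infty$ and $L\varepsilon_{\beta_c}(M)\to0$. The asymptotic formula follows, with
\[
B_k=\sum_{\gamma\in\mathcal C_k}w_c(\gamma)\,d_{W(\gamma)}\ \ge\ \frac4\pi(2-\sqrt2)\,\pi^k(\beta_c)>0 .
\]

The difference $B_1-B_0$ comes from classical formulas. The four spins around a face of a planar graph obey the Pfaffian rule \cite{GBK}, so their product has expectation $2u^2-v^2$. For $Q=1$ we have $P_3=0$, and Theorem \ref{T1} gives
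\[
\chi=P_4=\tfrac18(1-4u+2v+2u^2-v^2)=\tfrac14(1-u)^2-\tfrac18(1-v)^2 .
\]
By (K1), $\chi'/L\to\frac2\pi(\sqrt2-1-\sqrt2/\pi)<0$ as $t\downarrow0$. This limit is $B_0-B_1$.
\end{proof}

\subsection{The colored Betti numbers for $Q=1$}\label{s:colored}

We need the incipient infinite cluster, approached from the ordered side. The construction is Kesten's \cite{Ke}; we give the argument for the random cluster model.

\begin{lemma}\label{L3}
For every event $E$ depending on finitely many bonds, $\phi_p(E\mid0\con\infty)$ converges as $p\downarrow p_c$.
\end{lemma}

\begin{proof}
First let $p=p_c$ and $\phi=\phi_{p_c}$. For a circuit $\Gamma$ around the origin, let $\phi_\Gamma$ be the wired measure inside $\Gamma$. Put $\tau(\Gamma)=\phi_\Gamma(0\con\Gamma)$ and $\nu_\Gamma=\phi_\Gamma(\,\cdot\mid0\con\Gamma)$. For large $R$, let $\omega(R)$ be the oscillation of $\nu_\Gamma(E)$ over all $\Gamma$ surrounding $\Lambda_R$. It is nonincreasing, and we claim that it tends to zero.

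Fix $\epsilon\in(0,\frac12)$. Let $X$ be the outermost open circuit in $\Lambda_r$ surrounding $\Lambda_R$. By (K4) we can choose $r$ so that $X$ exists with probability at least $1-\epsilon$ under every boundary condition. This remains true for $p\ge p_c$ and, by FKG, after conditioning on an increasing event. Let $\Gamma$ surround $\Lambda_{16r}$. Under $\nu_\Gamma$, given $X=\Gamma'$, the bonds inside $\Gamma'$ have law $\nu_{\Gamma'}$, and
\[
\nu_\Gamma(X=\Gamma')=\tau(\Gamma')\,\phi_\Gamma(X=\Gamma',\ \Gamma'\con\Gamma)/\tau(\Gamma).
\]
Let $H_{\Gamma'}=\{X=\Gamma',\ \Gamma'\con\partial\Lambda_{8r}\}$. Let $Y$ be the event that some open circuit around $\Lambda_{4r}$ in $\Lambda_{8r}$ is connected to $\Gamma$; it depends only on the bonds outside $\Lambda_{4r}$. Condition on the bonds of $\Lambda_r$, apply FKG, and use the mixing property twice. This gives
\[
\phi_\Gamma(X=\Gamma',\ \Gamma'\con\Gamma)\ge\phi_\Gamma(H_{\Gamma'}\cap Y)\ge c\,\phi(H_{\Gamma'})\,\phi_\Gamma(Y).
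\]
By FKG and (K4) we also have
\[
\tau(\Gamma)\le C\phi_\Gamma(0\con\partial\Lambda_r,\ Y)\le C'\phi(0\con\partial\Lambda_r)\,\phi_\Gamma(Y).
\]
So $\nu_\Gamma(X=\Gamma')\ge c\,\tau(\Gamma')\phi(H_{\Gamma'})/\phi(0\con\partial\Lambda_r)$. This lower bound does not depend on $\Gamma$. Its sum over $\Gamma'$ is
\[
c\,\frac{\phi(X\text{ exists},\ 0\con\partial\Lambda_{8r})}{\phi(0\con\partial\Lambda_r)}\ge c_1,
\]
again by FKG and (K4), with $c_1>0$ independent of $R$ and $\epsilon$. Consequently $\omega(16r)\le(1-c_1)\omega(R)+2\epsilon$. Thus $\lim\omega\le2\epsilon/c_1$, and the claim follows.

For $p>p_c$, conditioning on $X$ shows that $\phi_p(E\mid0\con\infty)$ is within $\epsilon$ of an average of the numbers $\nu_{\Gamma'}(E)$ computed at $p$. There are finitely many of them, and each is continuous in $p$. The upper and lower limits as $p\downarrow p_c$ therefore differ by at most $\omega(R)+2\epsilon$, which is arbitrarily small.
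\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
For $t\le0$ the state is flip invariant. For $t>0$, by (\ref{expansion}) and (\ref{peierls}),
\begin{equation}\label{odd}
(-1)^{k+1}\,\frac{\pi^{k,+1}-\pi^{k,-1}}{m}=\sum_{\gamma\in\mathcal C_k}w(\gamma)\,\frac{h_W}{m\,g_W}.
\end{equation}
We claim that
\[
1\le\frac{h_W}{m\,g_W}\le4\beta|W| .
\]
In finite volume, $h_W/g_W$ is the correlation between the two vertices obtained by contracting the boundary and by contracting $W$. The lower bound is Griffiths' inequality. For the upper bound apply (K2), with $U$ the set of all vertices except the contracted $W$. There are at most $4|W|$ bonds leaving $U$. By Griffiths' inequality each contributes at most $\beta\langle\sigma_i\rangle_\Lambda$, where $i$ is its endpoint in $U$, and this tends to $\beta m$.

Let $E$ be the event that all $|S|$ bonds inside $W$ are open. Given the spins, it has probability $p^{|S|}\one_W$. Computing the expectation of $\sigma_0\one_E$ in two ways gives
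\[
h_W/m=p^{-|S|}\phi_p(E\mid0\con\infty).
\]
By Lemma \ref{L3}, each term of (\ref{odd}) converges as $t\downarrow0$. By the claim and Lemma \ref{L2}(ii), the terms with $n>M$ add up to at most $CM^{-\kappa}$ once $t\le1/M$. So (\ref{odd}) has a finite limit, which is at least $\pi^k(\beta_c)>0$. Finally $m\sim(8\sqrt2\,t)^{1/8}$ by (K1), while $\pi^{k,+1}+\pi^{k,-1}=\pi^k(\beta_c)+O(tL)$ by part (b).
\end{proof}

\subsection{The colored Betti numbers for arbitrary spin}

No exact solution is available for $Q\ge2$. We use instead the fact that a hole is screened from infinity by spins of a single color.

\begin{lemma}\label{L4}
Let $O\subset\Z^2$ be finite and nonempty. For $\eta\in S_Q^O$ write $\mu(\eta)=\mu(\sigma=\eta\text{ on }O)$. If all $\eta_y\ge0$, then $\mu(\eta)\ge\mu(-\eta)$. If all $\eta_y>0$, then $\mu(\eta)-\mu(-\eta)\ge c\,m$, where $c>0$ depends on $Q$ and $O$ and is locally uniform in $\beta>0$.
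\end{lemma}

\begin{proof}
Take $\Lambda$ large. Let $\langle\cdot\rangle^\circ$ be the expectation in $\Lambda$, with boundary condition $+Q$, after deleting the sites of $O$ and their bonds. For any $\eta$,
\begin{equation}\label{sinh}
\mu_\Lambda(\eta)-\mu_\Lambda(-\eta)=\lambda(\eta)\,\Big\langle\sinh\Big(\beta\sum_{\langle y,z\rangle:\ y\in O,\ z\notin O}\eta_y\sigma_z\Big)\Big\rangle^{\circ}.
\end{equation}
Here $\lambda(\eta)$ is twice the Boltzmann weight of the bonds inside $O$, times the ratio of the deleted to the full partition function. It lies between two positive constants independent of $\Lambda$.

Let $s=\sum_z\langle\sigma_z\rangle^\circ$, summed over the sites $z\notin O$ adjacent to $O$. By Griffiths' first inequality every monomial in the spins has nonnegative expectation. Expanding the hyperbolic sine, we find that (\ref{sinh}) is nonnegative if all $\eta_y\ge0$, and at least $cs$ if all $\eta_y\ge1$.

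It remains to compare $s$ with $m$. Couple the deleted systems with boundary conditions $+Q$ and $-Q$ monotonically. Distinct spin values differ by at least $2$, so the two systems disagree at $z$ with probability at most $\langle\sigma_z\rangle^\circ$. The hyperbolic sine in (\ref{sinh}) is a bounded odd function of the spins adjacent to $O$, so its expectations in the two systems are opposite. Hence (\ref{sinh}) is at most $Cs$ in modulus, for every $\eta$. For $y\in O$ we get
\[
\langle\sigma_y\rangle_\Lambda=\tfrac12\sum_\eta\eta_y\big(\mu_\Lambda(\eta)-\mu_\Lambda(-\eta)\big)\le Cs .
\]
Combine the two bounds and let $\Lambda\uparrow\Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Couple $\mu$ monotonically with its image under the spin flip. The two configurations disagree at a given site with probability at most $m$. Changing one spin affects only the contours through four plaquettes, of which there are at most $8$ for each color. It therefore changes $\boldsymbol\pi^{k,a}_\Lambda$ by at most $8$. This proves $|\pi^{k,a}-\pi^{k,-a}|\le8m$.

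Let $\gamma$ be of type $1$, and let $\eta\equiv a$ on $\Wout$. The set $\Wout$ contains all exterior neighbours of $V$. The conditional probability $q(\gamma)$ of $E_a(\gamma)$ given $\eta$ is thus a positive Gibbs probability in the finite volume $V$. By flip symmetry it equals that of $E_{-a}(\gamma)$ given $-\eta$. Therefore
\[
\pi^{1,a}-\pi^{1,-a}=\sum_{\gamma\in\mathcal C_1}q(\gamma)\big(\mu(\eta)-\mu(-\eta)\big).
\]
By Lemma \ref{L4} all terms are nonnegative, and the contour around a single site contributes at least $c\,m$.

Now let $Q\le2$ and let $\gamma$ be of type $0$. On $E_{-Q}(\gamma)$ the spins of $\Wout$ differ from $-Q$, so they are nonnegative. Decompose the event according to their values $\eta$. As above, $\pi^{0,-Q}-\pi^{0,Q}$ becomes a combination of the nonnegative differences $\mu(\eta)-\mu(-\eta)$ with positive coefficients. The contour around a single site, with $\eta\equiv Q$, contributes at least $c\,m$. Adding the bounds for $k=0$ and $k=1$ gives those for $\chi^{-Q}-\chi^Q$.
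\end{proof}

\section{Conclusion}

For every spin, the topology of the domains locates the critical point. It does so through the asymmetry between the holes of opposite colors, since the global Euler characteristic stays positive at all temperatures. For $Q=1$ the colored invariants have the singularity of the magnetization, the global ones have that of the energy, and there is no other singular point. As $\pi^1$ is strictly increasing near $\beta_c$, its maximum is not located at $\beta_c$, even in infinite volume.

For $Q\ge2$ we have not determined the exponents, nor shown that the global invariants are singular. Theorem \ref{T3} shows that $\pi^{1,a}-\pi^{1,-a}$ has the same exponent as the magnetization, and universality suggests the following.

\medskip
\noindent\textbf{Conjecture:} for every $Q$ and every color $a>0$, the ratio $(\pi^{1,a}-\pi^{1,-a})/t^{1/8}$ has a positive finite limit as $t\downarrow0$.
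\medskip

It is also open whether Theorem \ref{T2}(a) extends to large $Q$. The color $Q$ might begin to percolate only at some $\beta>\beta_c$, which could produce a second singularity of the Betti numbers.

\begin{thebibliography}{99}

\bibitem{SE} Sykes M F and Essam J W, Exact critical percolation probabilities for site and bond problems in two dimensions, 1964 \emph{J. Math. Phys.} \textbf{5} 1117.

\bibitem{CLS} Cole A, Loges G J and Shiu G, Quantitative and interpretable order parameters for phase transitions from persistent homology, 2020, arXiv:2009.14231.

\bibitem{BDGR} Blanchard Ph, Dobrovolny C, Gandolfo D and Ruiz J, On the mean Euler characteristic and mean Betti's numbers of the Ising model with arbitrary spin, 2006, arXiv:cond-mat/0601344.

\bibitem{Chan} Chan T-S, D{\l}otko P, Gulgowski J, Lucini B, Mas{\l}owski M and Vadacchino D, Topological signatures of criticality: the Ising case, 2026, arXiv:2611.23586.

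\bibitem{GHP} Gheissari R, Hongler C and Park S C, Ising model: local spin correlations and conformal invariance, 2013, arXiv:1312.4446.

\bibitem{Ott} Ott S, Weak mixing and analyticity in random cluster and low temperature Ising models, 2020, arXiv:2003.05879.

\bibitem{DG} D'Alimonte L and Gassmann L, Uniform analyticity of local observables in FK-percolation and analyticity of the Ising spontaneous magnetisation, 2026, arXiv:2604.18558.

\bibitem{SB} Sitarachu K and Bachmann M, Evidence for additional third-order transitions in the two-dimensional Ising model, arXiv:2306.17015.

\bibitem{Gr} Griffiths R B, Rigorous results for Ising ferromagnets of arbitrary spin, 1969 \emph{J. Math. Phys.} \textbf{10} 1559.

\bibitem{FV} Friedli S and Velenik Y, Statistical Mechanics of Lattice Systems, 2017 \emph{Cambridge University Press}.

\bibitem{Gri} Grimmett G, The Random-Cluster Model, 2006 \emph{Springer}.

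\bibitem{ABF} Aizenman M, Barsky D J and Fern\'andez R, The phase transition in a general class of Ising-type models is sharp, 1987 \emph{J. Stat. Phys.} \textbf{47} 343.

\bibitem{MW} McCoy B M and Wu T T, The Two-Dimensional Ising Model, 1973 \emph{Harvard University Press}.

\bibitem{MMS} Messager A and Miracle-Sol\'e S, Correlation functions and boundary conditions in the Ising ferromagnet, 1977 \emph{J. Stat. Phys.} \textbf{17} 245.

\bibitem{DT} Duminil-Copin H and Tassion V, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, 2016 \emph{Commun. Math. Phys.} \textbf{343} 725.

\bibitem{Hi} Higuchi Y, Coexistence of infinite $(*)$-clusters II. Ising percolation in two dimensions, 1993 \emph{Probab. Theory Relat. Fields} \textbf{97} 1.

\bibitem{vdB} van den Berg J, Approximate zero-one laws and sharpness of the percolation transition in a class of models including two-dimensional Ising percolation, 2008 \emph{Ann. Probab.} \textbf{36} 1880.

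\bibitem{DHN} Duminil-Copin H, Hongler C and Nolin P, Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model, 2011 \emph{Commun. Pure Appl. Math.} \textbf{64} 1165.

\bibitem{DM} Duminil-Copin H and Manolescu I, Planar random-cluster model: scaling relations, 2022 \emph{Forum Math. Pi} \textbf{10} e23.

\bibitem{KW} Kac M and Ward J C, A combinatorial solution of the two-dimensional Ising model, 1952 \emph{Phys. Rev.} \textbf{88} 1332.

\bibitem{KLM} Kager W, Lis M and Meester R, The signed loop approach to the Ising model: foundations and critical point, 2013 \emph{J. Stat. Phys.} \textbf{152} 353.

\bibitem{Lis} Lis M, The fermionic observable in the Ising model and the inverse Kac--Ward operator, 2014 \emph{Ann. Henri Poincar\'e} \textbf{15} 1945, arXiv:1303.3017.

\bibitem{GP} Georgakopoulos A and Panagiotis C, Analyticity results in Bernoulli percolation, 2023 \emph{Mem. Amer. Math. Soc.} \textbf{288}.

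\bibitem{GBK} Groeneveld J, Boel R J and Kasteleyn P W, Correlation-function identities for general planar Ising systems, 1978 \emph{Physica A} \textbf{93} 138.

\bibitem{Ke} Kesten H, The incipient infinite cluster in two-dimensional percolation, 1986 \emph{Probab. Theory Relat. Fields} \textbf{73} 369.

\end{thebibliography}
\end{document}
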